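\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\let\le\leqslant
\let\ge\geqslant
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\tame}{tame}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rU}{\mathsf{U}}
\newcommand{\rX}{\mathsf{X}}
\newcommand{\ol}{\overline}

\newtheorem{Satz}{Theorem}[section]
\newtheorem{Prop}[Satz]{Proposition}
\newtheorem{Lem}[Satz]{Lemma}
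\theoremstyle{definition}
\newtheorem{Def}[Satz]{Definition}

\begin{document}

\title{The tail locus of a plane quartic at $p=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ossen's algorithm for the semistable reduction of plane quartics in residue characteristic $3$ rests on a theorem which places an explicit subdomain of the Berkovich line between the tail locus and the tame locus of a degree-$3$ projection. We give a short and elementary proof of this theorem, in mixed and in equal characteristic. The general theory of degree-$p$ coverings and the genus formula for wide open domains are replaced by an estimate for a trace and two congruences modulo $3$. The same method gives a short proof of Ossen's formula for the different function.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $K$ be a complete discretely valued field with perfect residue field of characteristic $3$, and let $Y$ be a smooth plane quartic over $K$ with a rational point. By \cite{deligne-mumford}, the curve $Y$ acquires semistable reduction over a finite extension of $K$. One way to compute this reduction is to project from the rational point, which gives a covering $\phi\colon Y\to\BP^1_K$ of degree $3$. Since the degree equals the residue characteristic, components of positive genus can lie above points of $(\BP^1_K)^{\an}$ outside the tree spanned by the branch points. The main difficulty is to locate these \emph{tails}.

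For cyclic coverings of degree equal to the residue characteristic $p$, this problem was studied by Coleman (\cite{coleman}), by Lehr and Matignon (\cite{lehr-matignon}), and by Arzdorf and Wewers (\cite{arzdorf-wewers}). Ossen treated arbitrary degree-$p$ coverings of the line in his thesis \cite{diss}, and plane quartics in \cite{ossen}. He defines a \emph{tame locus} $\rU^{\tame}$, and within it a \emph{tail locus} $\rU^{\tail}$ whose boundary points lie below the tails. The main theorem of \cite{ossen} (Theorem~4.6 there) states that
\begin{equation*}
\rU^{\tail}\subseteq\rU\subseteq\rU^{\tame},
\end{equation*}
where $\rU$ is given by two inequalities that can be written down from the equation of $Y$. More recently, Schwegele, Stern, and Wewers (\cite{ssw}, \cite{wewers}) have developed a method based on geometric invariant theory. It works in every residue characteristic, provided that the stable reduction is not hyperelliptic, and does not start from a covering. We know of no proof of the inclusions above other than Ossen's.

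That proof has two substantial inputs. The first is a formula for the radius of a tail (\cite[Lemma~3.1]{ossen}), which is deduced from the theory of degree-$p$ coverings in the first three chapters of \cite{diss}. The second is a description of the paths joining the tails to the tree of branch points (\cite[Lemma~4.1]{ossen}), which is deduced from the genus formula for wide open domains of Cohen, Temkin, and Trushin (\cite[Theorem~6.2.7]{ctt}).

In this article we prove the theorem without either input. A cubic $T^3+AT^2+BT+C$ has two invariants that are unchanged by translating $T$, namely $P=A^2-3B$ and the discriminant $\Delta$. They satisfy
\begin{equation}\label{equ-congruences}
P\equiv A^2,\qquad \Delta\equiv A^2(B^2-AC)-B^3\pmod 3.
\end{equation}
On an open disk without branch points, $\Delta$ has constant valuation, say $0$. If $\phi$ has inseparable reduction at the boundary of the disk, then $P$, being the trace of a unit, has positive valuation there, and hence on the whole disk. By \eqref{equ-congruences}, the constant coefficient $C$ then controls the reduction at every radius. We apply this to two translates of the equation of $Y$. One shows that there is exactly one radius at which $\phi$ is neither inseparable nor split, and the other gives this radius and the genus.

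Both translates are due to Ossen, who uses one for the tail locus and the other for the interior locus; they are instances of the approximations that go back to Coleman. The formula for the radius, the use of the constancy of the reduced discriminant (\cite[Lemma~4.3]{diss}), and the final passage to norms are his as well. What is new here is the estimate for $P$ and the comparison of the two translates.

\subsection*{Outline}

Section~\ref{sec-valuations} collects the standard facts we use. In Section~\ref{sec-quartics}, which is the heart of the proof, we describe $\phi$ above a disk without branch points. The theorem follows in Section~\ref{sec-tame} (Theorem~\ref{thm-main}). The last two sections are not needed for it. In Section~\ref{sec-interior} we reprove the formula for the different function with which the interior locus is computed, and in Section~\ref{sec-example} we find a tail by hand.

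\subsection*{Conventions and notations}

The field $K$ may have characteristic $0$ or $3$. We write $\BK$ for a completed algebraic closure of $K$, and $k$ for its residue field. The valuation $v$ of $\BK$ is scaled to have value group $\BQ$, and $s\mapsto\pi^s$ is a homomorphism $\BQ\to\BK^\times$ with $v(\pi^s)=s$. A bar denotes reduction. Radii are additive, so a larger radius means a smaller disk. We put $\rX\coloneqq(\BP^1_\BK)^{\an}$.

\section{Valuations and the different function}\label{sec-valuations}

\noindent Fix $x_0\in\BK$ and put $t\coloneqq x-x_0$. For $r\in\BR$, the closed disk $\rD[x_0,r]=\{\xi\in\rX\mid v_\xi(t)\ge r\}$ has a single boundary point $\xi_r$, given by the valuation
\begin{equation*}
v_r\Big(\sum_if_it^i\Big)=\min_i\{v(f_i)+ir\}.
\end{equation*}
The Type II points of $\rX$ are the points of this form with $r\in\BQ$, and any closed point of the disk can serve as the center $x_0$. The residue field of such a point is $k(\ol t)$, where $\ol t\coloneqq\ol{t\pi^{-r}}$. For $f\in\BK[t]$, the function $r\mapsto v_r(f)$ is continuous and non-decreasing. If $r\in\BQ$ and $v_r(f)\ge0$, then $\ol f\in k[\ol t]$, and the formula for $v_r$ shows that
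\begin{equation}\label{equ-constant}
\ol f\text{ is constant}\quad\iff\quad v_{r'}(f)\ge0\text{ for some }r'<r.
\end{equation}

Let $\phi\colon Y\to\BP^1_K$ be a separable covering of degree $3$, and let $G$ be the minimal polynomial of a generator of $\BK(Y)/\BK(x)$. The points of $Y^{\an}_\BK$ above a Type II point $\xi$ correspond to the irreducible factors of $G$ over the completion $\CH(\xi)$ of $\BK(x)$. Suppose that $G$ has $v_\xi$-integral coefficients and that $\ol G$ is separable or irreducible. Then these points correspond to the irreducible factors of $\ol G$, and the factors define their residue fields. This follows from Hensel's Lemma in the first case and by comparing degrees in the second.

\begin{Def}
A Type II point $\xi\in\rX$ \emph{splits} if it has three preimages. It is \emph{inseparable} if it has a single preimage and the extension of residue fields is purely inseparable of degree $3$.
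\end{Def}

The \emph{genus} of a Type II point is the genus of its residue field. Points above a split or an inseparable point have genus $0$, their residue field being $k(\ol t)$ or $k(\ol t^{1/3})$. The only other genus computation we need is the following (\cite[Proposition~6.4.1]{stichtenoth}).

\begin{Lem}\label{lem-artin-schreier}
Let $\beta\in k^\times$, and let $f\in k[\ol t]$ have degree $d>0$ prime to $3$. Then $T^3+\beta T+f$ is irreducible over $k(\ol t)$ and defines a function field of genus $d-1$.
\end{Lem}

\subsection*{The different function}

For $\eta\in Y^{\an}_\BK$ not a closed point, $\delta(\eta)$ is $3/2$ times the valuation of the annihilator of $\Omega_{\CH(\eta)^\circ/\CH(\phi(\eta))^\circ}$, where the circle denotes the valuation ring. At closed points, $\delta$ is defined as a limit along intervals. This is the different function of \cite{ctt} in the normalization of \cite{ossen}. In degree $3$ it is constant on the fibers of $\phi$, so we view it as a function $\delta\colon\rX\to[0,\infty]$.

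It enters the theorem through the definition of the tame locus, and the proof uses two basic properties. First, a Type II point $\xi$ satisfies $\delta(\xi)>0$ if and only if it is inseparable (\cite[Lemma~4.2.2]{ctt}). Second, $\delta$ is continuous on every finite subtree of $\rX$ (\cite[Corollary~4.1.8 and Theorem~4.6.4]{ctt}).

\section{Plane quartic curves}\label{sec-quartics}

\noindent Choose coordinates in which the given rational point of the smooth quartic $Y$ is $[0:1:0]$ and its tangent is the line at infinity. Then $Y$ has an affine equation
\begin{equation*}
F=y^3+A_2y^2+A_1y+A_0=0,\qquad A_i\in K[x],\quad\deg A_i\le4-i,
\end{equation*}
and $\phi$ is given by $x$. It is separable because $Y$ has positive genus, and its finite branch points are the zeros of the discriminant $\Delta\in K[x]$ of $F$. Following \cite[Section~3]{ossen}, define $b_0,c_2,c_3,c_4\in K(Y)$ by
\begin{equation*}
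b_0\coloneqq F_y,\qquad F\Big(x+t,\,y-\frac{F_x}{F_y}t\Big)=c_2t^2+c_3t^3+c_4t^4,
\end{equation*}
where $t$ is for the moment an indeterminate. These functions are regular above $\Spec K[x,1/\Delta]$. We also put $P\coloneqq A_2^2-3A_1$. If $y_1,y_2,y_3$ are the roots of $F$, then the conjugates of $b_0$ are the products $\prod_{j\ne i}(y_i-y_j)$. Adding and multiplying them gives
\begin{equation}\label{equ-trace}
\Tr b_0=P,\qquad\Nm b_0=-\Delta,
\end{equation}
where trace and norm are those of $K(Y)/K(x)$.

We call $x_0\in\BK$ \emph{unramified} if $\Delta(x_0)\ne0$. Fix such a point for the rest of this section, and put
\begin{equation*}
\mu\coloneqq\max\{v(x_0-\alpha)\mid\Delta(\alpha)=0\},\qquad
\lambda_j(p_0)\coloneqq\frac{3v(b_0(p_0))-2v(c_j(p_0))}{2j}\in\BQ\cup\{-\infty\}
\end{equation*}
for $p_0\in\phi^{-1}(x_0)$ and $j\in\{2,3,4\}$. If $\Delta$ is constant, we put $\mu\coloneqq-\infty$. In this section, $r,r',r_1$ denote rational numbers $\ge\mu$.

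Replacing $F$ by $\pi^{-3s}F(x,\pi^sy)$ multiplies $b_0$, $c_j$, and $\Delta$ by $\pi^{-2s}$, $\pi^{-3s}$, and $\pi^{-6s}$. This changes neither $\phi$ nor $\mu$ nor the $\lambda_j(p_0)$. In proving Propositions~\ref{prop-split} and~\ref{prop-tail} below we may therefore assume that $v(\Delta(x_0))=0$, and we do so throughout the section. Factoring $\Delta$ into linear factors, we get
\begin{equation}\label{equ-unit}
v_r(\Delta)=0\qquad\text{for all }r\ge\mu.
\end{equation}
By \eqref{equ-constant}, the reduction of $\Delta$ at $\xi_r$ lies in $k^\times$ whenever $r>\mu$.

\begin{Lem}\label{lem-trace}
\begin{enumerate}[(a)]
\item If $\xi_r$ is inseparable, then $v_r(P)>0$.
\item If $r>\mu$ and $\xi_r$ does not split, then $v_r(P)\ge0$.
\item If $\mu=-\infty$, then $P=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
In both (a) and (b), the cubic $F$ is irreducible over $\CH(\xi_r)$. In (b) this is because $\Delta$ is a square in $\CH(\xi_r)$ by Hensel's Lemma, so that $F$ has three roots there as soon as it has one. Hence the three conjugates of $b_0$ have the same valuation, which is $0$ by \eqref{equ-trace} and \eqref{equ-unit}. Their sum $P$ is thus integral. In (a) they also have the same residue, so $\ol P=3\ol{b}_0=0$.

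In (c), the only branch point is $\infty$. By the Riemann--Hurwitz Formula it is wildly ramified, so $K$ has characteristic $3$ and $\infty$ has a single preimage. By \eqref{equ-trace}, the function $b_0$ has no zero or pole elsewhere. Hence it is constant, and $P=3b_0=0$.
\end{proof}

Now choose $p_0=(x_0,y_0)\in\phi^{-1}(x_0)$. For a \emph{slope} $\nu\in\BK$, the generator $y-y_0-\nu t$ of $\BK(Y)/\BK(x)$ has minimal polynomial
\begin{equation*}
G_\nu\coloneqq F(x_0+t,\,y_0+\nu t+T)=T^3+AT^2+BT+C,\qquad A,B,C\in\BK[t].
\end{equation*}
Being a translate of $F$, it has the same invariants $P$ and $\Delta$. Moreover $\deg A\le2$, $\deg C\le4$, $B(0)=b_0(p_0)$, and $C(0)=0$. Since $G_\nu$ is irreducible, $C\ne0$. Thus $v_r(C)$ is a strictly increasing function of the radius, and vanishes at exactly one rational number $\rho(\nu)$.

We will use two slopes. The slope $\nu_1$ of the tangent at $p_0$ removes the term of degree $1$ from $C$, and gives $C=\sum_{j=2}^4c_j(p_0)t^j$. The slope $\nu_3$ is chosen to remove the term of degree $3$. This is possible because the coefficient of $t^3$ in $C$ is a monic cubic in $\nu$.

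\begin{Lem}\label{lem-reduction}
Suppose that $v_r(P)\ge0$.
\begin{enumerate}[(a)]
\item If $\nu$ is any slope with $r\ge\rho(\nu)$, then $G_\nu$ has $v_r$-integral coefficients, $\delta(\xi_r)=0$, and $\xi_{r'}$ splits for all $r'>r$.
\item If $r<\rho(\nu_3)$, then $\xi_r$ is inseparable.
\end{enumerate}
\end{Lem}
\begin{proof}
For any slope $\nu$, put
\begin{equation}\label{equ-rescaling}
s\coloneqq\min\Big\{v_r(A),\frac{v_r(B)}2,\frac{v_r(C)}3\Big\},\qquad
\tilde G\coloneqq\pi^{-3s}G_\nu(\pi^sT)=T^3+\tilde AT^2+\tilde BT+\tilde C.
\end{equation}
Then $\tilde A,\tilde B,\tilde C$ are $v_r$-integral, and one of them is a unit. Suppose that $s<0$. Then both invariants $\pi^{-2s}P$ and $\pi^{-6s}\Delta$ of $\tilde G$ reduce to zero. By \eqref{equ-congruences}, so does $\tilde A$, and then so does $\tilde B$. Hence $\tilde C$ is a unit, that is, $v_r(C)=3s<0$.

In (a) we have $v_r(C)\ge0$, so it follows that $s\ge0$. The reduction of $G_\nu$ at $\xi_r$ is separable by \eqref{equ-unit}, whence $\delta(\xi_r)=0$. The reduction at $\xi_{r'}$ is separable as well, and has coefficients in $k$ by \eqref{equ-constant}. So $\xi_{r'}$ splits.

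In (b) we take $\nu=\nu_3$ and have $s<0$. Thus $\tilde G$ reduces to $T^3+f$, where $f$ is a non-zero linear combination of $\ol t,\ol t^2,\ol t^4$. Such an $f$ is not a cube in $k(\ol t)$.
\end{proof}

We can now describe $\phi$ above the path from $x_0$ to $\xi_\mu$. The first case is in the spirit of Berkovich's theorem that tame \'etale coverings of a disk are trivial (\cite[Section~6.3]{berkovich-etale}); we prove it directly.

\begin{Prop}\label{prop-split}
If $\mu>-\infty$ and $\delta(\xi_\mu)=0$, then $\xi_r$ splits for all $r>\mu$.
\end{Prop}
\begin{proof}
Suppose that $\xi_{r_1}$ does not split, where $r_1>\mu$. By Lemma~\ref{lem-trace}(b), there is a smallest $r\in[\mu,r_1]$ with $v_r(P)\ge0$. It is rational, and either $r=\mu$ or $v_r(P)=0$. By the hypothesis in the first case and by Lemma~\ref{lem-trace}(a) in the second, $\xi_r$ is not inseparable. So Lemma~\ref{lem-reduction} shows that $r\ge\rho(\nu_3)$, that $G_{\nu_3}$ has $v_r$-integral coefficients, and that $\xi_{r'}$ splits for $r'>r$. In particular, $r=r_1>\mu$.

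Reduce $G_{\nu_3}$ at $\xi_r$. Since $\ol\Delta\in k^\times$, the left-hand side of
\begin{equation*}
\ol\Delta+\ol B^3=\ol A^2\big(\ol B^2-\ol A\,\ol C\big)
\end{equation*}
is a cube in $k[\ol t]$. By the minimality of $r$ and \eqref{equ-constant}, the polynomial $\ol P=\ol A^2$ is not constant, so $\ol A$ has a zero of order $1$ or $2$. There $\ol B$ does not vanish, because $\ol\Delta\in k^\times$. Hence the right-hand side has a zero of order $2$ or $4$, a contradiction.
\end{proof}

\begin{Prop}\label{prop-tail}
Suppose that $\mu=-\infty$ or $\delta(\xi_\mu)>0$.
\begin{enumerate}[(a)]
\item There is a unique rational number $\lambda>\mu$ such that $\xi_r$ is inseparable for $\mu\le r<\lambda$ and splits for $r>\lambda$. We have $\delta(\xi_\lambda)=0$, and $\xi_\lambda$ has a single preimage. Let $g$ be its genus.
\item For every $p_0\in\phi^{-1}(x_0)$ we have $\lambda=\max_j\lambda_j(p_0)$ and
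\begin{equation*}
g=\begin{cases}
3&\text{if }\lambda_4(p_0)=\lambda,\\
1&\text{if }\lambda_4(p_0)<\lambda\text{ and }\lambda_2(p_0)=\lambda,\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
\end{enumerate}
\end{Prop}
\begin{proof}
Since $v_r(P)$ is non-decreasing in $r$, Lemma~\ref{lem-trace}(a) and (c) give $v_r(P)>0$ for all $r\ge\mu$. Fix any $p_0\in\phi^{-1}(x_0)$. Every slope $\nu$ satisfies $\rho(\nu)>\mu$, since otherwise $\mu$ would be finite and Lemma~\ref{lem-reduction}(a) would give $\delta(\xi_\mu)=0$. Put $\lambda\coloneqq\rho(\nu_3)$. By Lemma~\ref{lem-reduction}, we have $\delta(\xi_\lambda)=0$, and $\xi_r$ is inseparable for $r<\lambda$ and splits for $r>\lambda$. These properties determine $\lambda$, which therefore does not depend on $p_0$.

Next put $\rho\coloneqq\rho(\nu_1)$. By Lemma~\ref{lem-reduction}(a) we may reduce $G_{\nu_1}$ at $\xi_\rho$, and \eqref{equ-congruences} gives $\ol A=0$ and $\ol B^3=-\ol\Delta\in k^\times$. So the reduction is
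\begin{equation*}
T^3+\beta T+\gamma_4\ol t^4+\gamma_3\ol t^3+\gamma_2\ol t^2,\qquad\beta\in k^\times,\quad\gamma_j\in k.
\end{equation*}
In particular $b_0(p_0)=B(0)$ is a unit, so that $v_\rho(c_j(p_0)t^j)=j(\rho-\lambda_j(p_0))$. As $v_\rho(C)=0$, we find that $\rho=\max_j\lambda_j(p_0)$, and that $\gamma_j\ne0$ if and only if $\lambda_j(p_0)=\rho$. Substituting $T-\gamma_3^{1/3}\ol t$ for $T$ turns the reduction into
\begin{equation*}
T^3+\beta T+f,\qquad f=\gamma_4\ol t^4+\gamma_2\ol t^2-\beta\gamma_3^{1/3}\ol t,
\end{equation*}
where $\deg f$ is $4$, $2$, or $1$. By Lemma~\ref{lem-artin-schreier}, the point $\xi_\rho$ has a single preimage, of genus $3$, $1$, or $0$ respectively, and the extension of residue fields is separable. Thus $\xi_\rho$ is neither split nor inseparable, which forces $\rho=\lambda$.
\end{proof}

\section{Tame locus}\label{sec-tame}

\noindent Let $\Sigma\subset\rX$ be the image of the set of points of positive genus on $Y^{\an}_\BK$. It is finite (\cite[Chapter~4]{berkovich}). Let $\Gamma\subset\rX$ be the tree spanned by $\infty$, the branch points, and $\Sigma$. The retraction $\ret_\Gamma\colon\rX\to\Gamma$ is the continuous map sending $\xi$ to the first point of $\Gamma$ on the path from $\xi$ to $\infty$. A Type II point of $\Gamma$ is a leaf if and only if the closed disk it bounds contains no branch point and no other point of $\Sigma$. In that case, this disk is its fiber under $\ret_\Gamma$.

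\begin{Def}[{\cite[Section~4]{ossen}}]
The \emph{tame locus}, the \emph{tail locus}, and the \emph{interior locus} are
\begin{gather*}
\rU^{\tame}\coloneqq\ret_\Gamma^{-1}\{\xi\in\Gamma\mid\delta(\xi)=0\},\qquad
\rU^{\tail}\coloneqq\ret_\Gamma^{-1}\{\xi\in\Sigma\mid\xi\text{ is a leaf of }\Gamma\},\\
\rU^{\interior}\coloneqq\rU^{\tame}\setminus\rU^{\tail}.
\end{gather*}
With $n_0\coloneqq\Nm b_0$ and $n_j\coloneqq\Nm c_j$ for $j\in\{2,3,4\}$, we put $\rU\coloneqq\rU_2\cup\rU_4$, where
\begin{align*}
\rU_2&\coloneqq\{\xi\in\rX\mid3v_\xi(n_0)+4v_\xi(n_3)\ge6v_\xi(n_2)\},\\
\rU_4&\coloneqq\{\xi\in\rX\mid8v_\xi(n_3)\ge3v_\xi(n_0)+6v_\xi(n_4)\}.
\end{align*}
\end{Def}

At $\infty$ and at the branch points these inequalities can involve $\infty-\infty$, so we spell out their meaning. If $n_3=0$, then $\rU=\rX$. Otherwise put
\begin{equation*}
f_2\coloneqq\frac{n_2^6}{n_0^3n_3^4},\qquad f_4\coloneqq\frac{n_0^3n_4^6}{n_3^8}.
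\end{equation*}
Away from finitely many closed points, the inequality defining $\rU_j$ says that $v_\xi(f_j)\le0$, and this is how it is read at $\infty$ and at the branch points. Thus $\rU$ consists of the two sets $\{\xi\mid v_\xi(f_j)\le0\}$ together with the unramified zeros of $n_3$.

In \cite{ossen}, the loci are defined in $(\BP^1_K)^{\an}$. This space is the quotient of $\rX$ by the absolute Galois group of $K$ (\cite[Corollary~1.3.6]{berkovich}). The group preserves $\Sigma$, $\Gamma$, and $\delta$, and the quotient map sends paths to $\infty$ bijectively onto paths to $\infty$. Hence our sets are the full inverse images of those in \cite{ossen}, and the theorem over $K$ is equivalent to the theorem over $\BK$.

\begin{Lem}\label{lem-tree}
Let $x_0\in\BK$ be unramified.
\begin{enumerate}[(a)]
\item In the situation of Proposition~\ref{prop-split}, we have $x_0\in\rU^{\interior}$.
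\item In the situation of Proposition~\ref{prop-tail}, we have $x_0\in\rU^{\tail}$ if and only if $g>0$, and then $x_0\in\rU^{\tame}$.
\end{enumerate}
\end{Lem}
\begin{proof}
All closed points of $\rD\coloneqq\{\xi\mid v_\xi(x-x_0)>\mu\}$ are unramified and have the same $\mu$ and the same $\xi_\mu$. So the proposition in question applies with any of them as the center.

In (a), every Type II point of $\rD$ therefore splits. So $\rD$ contains neither a branch point nor a point of $\Sigma$, and is disjoint from $\Gamma$. Since $\rD[x_0,\mu]$ contains a branch point, $\xi_\mu$ lies on $\Gamma$ and is not a leaf. Hence $\ret_\Gamma(x_0)=\xi_\mu$ and $x_0\in\rU^{\interior}$.

In (b), suppose that $x_0\in\rU^{\tail}$. Then some $\xi_r\in\Sigma$ is a leaf of $\Gamma$. As $\rD[x_0,r]$ contains no branch point, $r>\mu$. Proposition~\ref{prop-tail}(a) now gives $r=\lambda$ and $g>0$.

Conversely, suppose that $g>0$, so that $\xi_\lambda\in\Sigma$. By Proposition~\ref{prop-tail}(a), the path from any closed point of $\rD$ to $\infty$ meets $\Sigma\cap\rD$ at most once. Hence $\rD[x_0,\lambda]\subset\rD$ contains no other point of $\Sigma$, and $\xi_\lambda$ is a leaf. Thus $x_0\in\rU^{\tail}$, and $x_0\in\rU^{\tame}$ because $\delta(\xi_\lambda)=0$.
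\end{proof}

\begin{Satz}[Ossen]\label{thm-main}
We have $\rU^{\tail}\subseteq\rU\subseteq\rU^{\tame}$. In particular, $\rU^{\tail}=\rU\setminus\rU^{\interior}$.
\end{Satz}
\begin{proof}
We first check both inclusions at an unramified point $x_0$. They hold trivially if $x_0\in\rU^{\interior}$. By Lemma~\ref{lem-tree}, it remains to show that in the situation of Proposition~\ref{prop-tail} we have $x_0\in\rU$ if and only if $g>0$. Put
\begin{equation*}
\Lambda_j\coloneqq\sum_{p_0\in\phi^{-1}(x_0)}\lambda_j(p_0)=\frac{3v(n_0(x_0))-2v(n_j(x_0))}{2j}\le3\lambda.
\end{equation*}
For $j\in\{2,4\}$, clearing denominators shows that $x_0\in\rU_j$ if and only if $\Lambda_j\ge\Lambda_3$. Now apply Proposition~\ref{prop-tail}(b) to all three points above $x_0$. If $g=3$, then $\Lambda_4=3\lambda$, so $x_0\in\rU_4$. If $g=1$, then $\Lambda_2=3\lambda$, so $x_0\in\rU_2$. If $g=0$, then $\Lambda_2,\Lambda_4<3\lambda=\Lambda_3$, so $x_0\notin\rU$.

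We pass to arbitrary points by taking closures. The set $\rU$ is closed by its description in terms of the $f_j$, and $\rU^{\tame}$ is closed because $\delta$ is continuous on $\Gamma$. So it suffices to see that unramified points are dense in $\rU^{\tail}$ and in $\rU$. Every non-empty relatively open subset of $\rX$, or of a closed disk of rational radius, contains infinitely many closed points. This settles the case of $\rU^{\tail}$, which is a union of such disks. If $f_j$ is constant, then $\{\xi\mid v_\xi(f_j)\le0\}$ is empty or equal to $\rX$. Otherwise it is the inverse image of a closed disk under $f_j\colon\rX\to\rX$. It then inherits the property just stated, since a non-constant rational function defines an open map (\cite[Section~9.1]{baker-rumely}) under which the preimages of closed points are closed points.
\end{proof}

\section{Interior locus}\label{sec-interior}

\noindent Besides Theorem~\ref{thm-main}, Ossen's computation of the tame locus uses a formula for $\delta$ on the path from a branch point to $\infty$ (\cite[Corollary~5.5 and Remark~5.6]{ossen}). He obtains it from tame monomial parameters and MacLane's key polynomials. It can also be read off from the definition of $\delta$.

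Let $x_0\in\BK$ be arbitrary, and choose $p_0\in\phi^{-1}(x_0)$. The polynomial $G_{\nu_3}=T^3+AT^2+BT+C$ is defined as before, and no normalization of $F$ is needed.

\begin{Prop}[Ossen]\label{prop-delta}
For all $r\in\BR$ we have
\begin{equation*}
\delta(\xi_r)=\max\Big\{0,\ \frac32\min\Big\{v(3),\ v_r(A)-\frac{v_r(C)}3,\ v_r(B)-\frac{2v_r(C)}3\Big\}\Big\}.
\end{equation*}
\end{Prop}
\begin{proof}
By continuity we may assume that $r\in\BQ$. Define $s$ and $\tilde G$ by \eqref{equ-rescaling}, and let $z=\pi^{-s}(y-y_0-\nu_3t)$, a root of $\tilde G$. The minimum in the statement is positive if and only if $\tilde A$ and $\tilde B$ reduce to zero. If $\xi_r$ is inseparable, then they do, because the three roots of $\tilde G$ have the same residue and $(T-\ol z)^3=T^3-\ol z^3$. So the formula holds when the minimum is $\le0$.

Suppose that the minimum is positive. Then $3s=v_r(C)$, and $\ol z^3$ is a non-zero linear combination of $\ol t,\ol t^2,\ol t^4$. Hence $\xi_r$ has a single preimage $\eta$, and $1,\ol z,\ol z^2$ are linearly independent over $k(\ol t)$. This means that
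\begin{equation*}
v_\eta(h_0+h_1z+h_2z^2)=\min_iv_r(h_i)\qquad\text{for all }h_i\in\CH(\xi_r).
\end{equation*}
It follows that $\CH(\eta)^\circ=\CH(\xi_r)^\circ[T]/(\tilde G)$. So the annihilator of the module of differentials is generated by $3z^2+2\tilde Az+\tilde B$, which has valuation $\min\{v(3),v_r(A)-s,v_r(B)-2s\}$.
\end{proof}

\section{An example over $\BQ_3$}\label{sec-example}

\noindent Let $K=\BQ_3$ with $v(3)=1$, and consider the curve of \cite[Example~6.3]{ossen},
\begin{equation*}
Y\colon\quad y^3+(2x^3+3x^2)y-3x^4-2x^2-1=0.
\end{equation*}
We take $x_0=0$ and $p_0=(0,1)$. All zeros of
\begin{equation*}
\Delta=-32x^9-387x^8-216x^7-432x^6-270x^4-108x^2-27
\end{equation*}
have valuation $1/3$, so $\mu=1/3$. The tangent at $p_0$ has slope $0$, and
\begin{equation*}
G_0=T^3+3T^2+(3+3t^2+2t^3)T+t^2+2t^3-3t^4.
\end{equation*}
At $\xi_\mu$, the rescaling \eqref{equ-rescaling} has $s=2/9$ and reduces to $T^3+\ol t^2$. Thus $\xi_\mu$ is inseparable and Proposition~\ref{prop-tail} applies. From $b_0(p_0)=3$ and $(c_2,c_3,c_4)(p_0)=(1,2,-3)$ we obtain
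\begin{equation*}
\lambda_2(p_0)=\frac34,\qquad\lambda_3(p_0)=\frac12,\qquad\lambda_4(p_0)=\frac18.
\end{equation*}
Hence $\lambda=3/4$ and $g=1$. So $\rD[0,3/4]$ is a component of the tail locus, with a point of genus $1$ above its boundary point. This agrees with the machine computation in \cite{ossen}.

\end{document}
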